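\documentclass{article}
\usepackage{cite,amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vv}{\bm v}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\int\!\frac{\dd^3x}{4\pi}\,}

\begin{document}
\title{EQUATIONS OF MOTION OF $N$ CHARGED BODIES IN THE SECOND
POST-NEWTONIAN APPROXIMATION OF THE PROJECTIVE UNIFIED FIELD THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian of $N$ point-like bodies in the Projective Unified Field
Theory is derived through the second post-Newtonian order. The number of
bodies, their electric charges and the dependence of each mass on the
scalaric field are arbitrary. All two-, three- and four-body terms are
obtained in elementary functions. The same formulas cover the
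Einstein--Maxwell, the massless scalar--tensor and the
Einstein--Maxwell--dilaton theories. The result is checked against known
two-, three- and many-body limits.
\end{abstract}

\section{Introduction}

Pulsar timing and gravitational-wave observations have carried the tests of
gravitational theories to systems of compact bodies \cite{Will}. If such a
system has more than two members, its dynamics cannot be assembled from
two-body results. At the first post-Newtonian (1PN) order three bodies
interact simultaneously, and at the second (2PN) order four.

We study this problem in Schmutzer's Projective Unified Field Theory (PUFT)
\cite{Schmutzer}. Gorbatsievich and Schmutzer \cite{GS} obtained its 1PN
equations of motion for $N$ neutral bodies with a common small ratio of
scalaric to inertial mass. In four dimensions PUFT is an
Einstein--Maxwell--dilaton theory whose scalar field has a kinetic term of
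reversed sign, so the work on the neighbouring theories is also relevant.

For neutral bodies in scalar--tensor gravity, Damour and Esposito-Far\`ese
found the 1PN $N$-body Lagrangian and analysed the diagrams of the 2PN order
\cite{DEF}. The two-body equations are known at 2PN and 3PN order
\cite{MW,JBBB}. For charged bodies with a dilaton the 1PN dynamics was given
in \cite{Julie}, and Gupta \cite{Gupta} has recently reached the 2PN order
for two bodies. In the Einstein theory Sch\"afer \cite{Sch} found the 2PN
Hamiltonian of three bodies. Heinze, Sch\"afer and Br\"ugmann \cite{HSB}
completed it for all $N$ by evaluating the last four-centre integral; for
harmonic coordinates see \cite{HYN}. To our knowledge, no complete explicit
2PN Lagrangian has been given for three or more bodies carrying either
scalar or electric charges.

In what follows we derive this Lagrangian for every $N$ and with both kinds
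of charge. The result is \eqref{L0}, \eqref{L1} and \eqref{L2}, with the
functions evaluated in Section \ref{integrals}. It contains a static
interaction, the first term of \eqref{L2d}, which vanishes identically for
two bodies and also for any number of neutral ones.

\section{Four-dimensional action for the fields and the point-like bodies}

\subsection{The action in the space-time}

We use Gauss units with $\gamma_{\rm N}=c=1$, the signature $(+,+,+,-)$, and
the convention in which spheres have positive curvature. The indices $m,n$
are four-dimensional, $i,j,k$ are spatial, and capitals label the bodies.
The action is
\begin{align}\label{action}
I={}&\frac1{16\pi}\int\dd^4x\sqrt{-g}\,\bigl(R-2\epsilon\,\sigma_{,m}\sigma^{,m}
-\e^{2a\sigma}B_{mn}B^{mn}\bigr)\notag\\
&+\sum_A\int\bigl(-M_A(\sigma)\,\dd\tau_A+Q_AA_m\dd x_A^m\bigr),
\end{align}
where $B_{mn}=\partial_mA_n-\partial_nA_m$ and $\epsilon=\pm1$. The values
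\begin{equation}\label{puft}
\epsilon=-1,\qquad a=1
\end{equation}
give the equations of PUFT \cite{GS} without the cosmological term. For
$\epsilon=+1$ one has the usual dilaton theories.

A constant background value of $\sigma$ is removed by a shift of $\sigma$
and a rescaling of $A_m$ and $Q_A$. We then write
\begin{equation}
M_A(\sigma)=m_A\exp\bigl(\eta_A\sigma+\tfrac12\eta_A'\sigma^2
+\tfrac16\eta_A''\sigma^3+\dots\bigr).
\end{equation}
Thus $\eta_A$ is the ratio of scalaric to inertial mass. It need be neither
small nor universal. We shall use the abbreviations
\begin{gather}
\lambda=1+\epsilon a^2,\qquad \theta_{AB}=\epsilon\eta_A\eta_B,\qquad
\mu_A=m_A(1-\epsilon a\eta_A),\notag\\
g_{AB}=m_Am_B(1+\theta_{AB})-Q_AQ_B,\qquad
\omega_{AB}=\mu_AQ_B-\mu_BQ_A .
\end{gather}

\subsection{Splitting into space and time}

Following the idea of \cite{KS}, we take an exponential factor out of the
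spatial metric:
\begin{gather}
\dd s^2=-\e^{-2U}\dd t^2+\e^{2U}\gamma_{ij}(\dd x^i-4V^i\dd t)(\dd x^j-4V^j\dd t),
\notag\\
A_m\dd x^m=-\Phi\,\dd t+\bm A\cdot\dd\bm x .
\end{gather}
Put $\chi=U+a\sigma$, $\D=\partial_t+4V^i\partial_i$ and
\[
\kappa_{ij}=\gamma_{ij}\D U+\tfrac12\dot\gamma_{ij}+2\,\mathrm{Lie}_V\gamma_{ij},
\qquad E_i=-\partial_i\Phi-\dot A_i+4B_{ij}V^j .
\]
Up to a divergence, the usual $3+1$ decomposition gives the exact Lagrangian
density of the fields,
\begin{align}\label{split}
16\pi\mathcal L=\sqrt\gamma\,\Bigl\{&R[\gamma]-2|\nabla U|^2-2\epsilon|\nabla\sigma|^2
+2\e^{2\chi}E_iE^i-\e^{2\chi-4U}B_{ij}B^{ij}\notag\\
&+\e^{4U}\bigl[\kappa_{ij}\kappa^{ij}-(\kappa^i{}_i)^2+2\epsilon(\D\sigma)^2\bigr]\Bigr\},
\end{align}
with indices raised by $\gamma^{ij}$. The Lagrangian of a body is
\begin{equation}\label{body}
L_A=-M_A\e^{-U}\sqrt{1-\e^{4U}|\vv_A-4\bm V|_\gamma^2}
-Q_A\Phi+Q_A\bm A\cdot\vv_A .
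\end{equation}

\section{Second Post-Newtonian Approximation of the PUFT}

\subsection{Introduction}

We work with a formal expansion in $1/c$ under the following assumptions.
\begin{enumerate}
\item The system is isolated. Spins, tidal effects and the cosmological term
are neglected.
\item We put $\gamma_{ij}=\delta_{ij}+h_{ij}$. Velocities and $\partial_t$
have order 1; $m_A,Q_A,U,\sigma,\Phi$ have order 2; $\bm V,\bm A$ have order
3; and $h_{ij}$ has order 4. The Newtonian, 1PN and 2PN Lagrangians then
have the orders 4, 6 and 8. Higher orders are dropped.
\item The conservative motion follows from the Fokker action, in which the
fields are eliminated with the time-symmetric Green function \cite{DS,DEF}.
Radiation reaction is added separately.
\item Self-fields are treated by dimensional regularization \cite{DJS}. In
particular, powers of the distance from a body and their derivatives vanish
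at that body.
\end{enumerate}
We write $r_A=|\bm x-\bm x_A|$, $u_A=1/r_A$, $r_{AB}=|\bm x_A-\bm x_B|$,
$\bm n_{AB}=(\bm x_A-\bm x_B)/r_{AB}$ and
$\delta_A=\delta^{(3)}(\bm x-\bm x_A)$. A bar denotes the operation
$\bar h_{ij}=h_{ij}-\frac12\delta_{ij}h_{kk}$.

\subsection{Expansion of the action}

\subsubsection{The fields}

We fix the gauge by adding
$\frac12\e^{4U}C_0^2-\frac12C_iC_i-2\e^{2\chi-4U}C^2$ to \eqref{split}, where
\begin{gather*}
C_0=4(\D U+\nabla\cdot\bm V)+\tfrac12\dot h_{kk},\qquad
C_i=\partial_j\bar h_{ij}+4\dot V_i,\\
C=\nabla\cdot\bm A+\e^{4U}\D\Phi .
\end{gather*}
At the linear level these are the harmonic and the Lorenz conditions. When
all equations of motion hold, the Noether identities give homogeneous wave
equations for $C_0,C_i,C$, so that these quantities vanish order by order.

For a vector field let
$[\bm V]_\pm=\partial_iV_j\partial_iV_j\pm
\bigl(\partial_iV_j\partial_jV_i-(\nabla\cdot\bm V)^2\bigr)$. To the required
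order $\kappa_{ij}=\delta_{ij}\D U+4\partial_{(i}V_{j)}+\frac12\dot h_{ij}$.
With $\simeq$ denoting equality up to a divergence, we find
\begin{align*}
\kappa_{ij}\kappa^{ij}-(\kappa^i{}_i)^2+\tfrac12C_0^2
&=2(\D U)^2+8[\bm V]_++4\dot{\bar h}_{ij}\partial_iV_j,\\
\sqrt\gamma R[\gamma]-\tfrac12C_iC_i
&\simeq-\tfrac14\partial_kh_{ij}\partial_k\bar h_{ij}
-8\dot{\bm V}^2-4\dot{\bar h}_{ij}\partial_iV_j,\\
4\e^{2\chi}(\nabla\Phi\cdot\dot{\bm A}-\dot\Phi\,\nabla\cdot\bm A)
&\simeq-8\bm A\cdot(\dot\chi\nabla\Phi-\dot\Phi\nabla\chi).
\end{align*}
The potentials $X=(U,\sigma,\Phi)$ are coordinates on the potential space
familiar from stationary fields \cite{NK}. Its metric is
$\G=\dd U^2+\epsilon\,\dd\sigma^2-\e^{2\chi}\dd\Phi^2$. Since
$\sqrt\gamma\gamma^{ij}=\delta_{ij}-\bar h_{ij}$, the gauge-fixed density is
\begin{align}\label{field}
16\pi\mathcal L\simeq{}&2\e^{4U}\G(\D X,\D X)
-2(\delta_{ij}-\bar h_{ij})\,\G(\partial_iX,\partial_jX)
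-\tfrac14\partial_kh_{ij}\partial_k\bar h_{ij}\notag\\
&+8\e^{4U}[\bm V]_+-8\dot{\bm V}^2-2\e^{2\chi-4U}[\bm A]_-+2\dot{\bm A}^2\notag\\
&-8\bm A\cdot(\dot\chi\nabla\Phi-\dot\Phi\nabla\chi)
-16\,\partial_i\Phi\,(V_i\nabla\cdot\bm A+B_{ij}V_j).
\end{align}

The essential simplification is to use normal coordinates $\psi=(p,q,f)$ of
$\G$. With $\zeta=p+aq$ we substitute
\begin{gather}\label{normal}
U=p+y,\qquad\sigma=q+\epsilon ay,\qquad
y=-\tfrac12f^2+\tfrac13\zeta f^2,\notag\\
\Phi=f\bigl(1-\zeta+\tfrac23\zeta^2+\tfrac13\lambda f^2\bigr).
\end{gather}
To the required order this gives
\begin{align*}
\dd U^2+\epsilon\,\dd\sigma^2&=\dd p^2+\epsilon\,\dd q^2
-(2-\tfrac43\zeta)f\,\dd\zeta\,\dd f+\tfrac23f^2\dd\zeta^2+\lambda f^2\dd f^2,\\
\e^\chi\dd\Phi&=(1+\tfrac16\zeta^2+\tfrac12\lambda f^2)\,\dd f
-(1-\tfrac13\zeta)f\,\dd\zeta ,
\end{align*}
and therefore
\begin{equation}
\G=\ip{\dd\psi}{\dd\psi}-\tfrac13(f\,\dd\zeta-\zeta\,\dd f)^2,\qquad
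\ip\psi\psi\equiv p^2+\epsilon q^2-f^2 .
\end{equation}
The cubic terms have cancelled. Hence
$\mathcal L\simeq\mathcal L_{\rm free}+\mathcal L_{\rm int}$, where
\begin{align}
16\pi\mathcal L_{\rm free}={}&2\ip\psi{\Box\psi}-8\bm V\cdot\Box\bm V
+2\bm A\cdot\Box\bm A+\tfrac14h_{ij}\triangle\bar h_{ij},\label{free}\\
16\pi\mathcal L_{\rm int}={}&8p\ip{\dot\psi}{\dot\psi}
+16V_i\ip{\dot\psi}{\partial_i\psi}
+2\bar h_{ij}\ip{\partial_i\psi}{\partial_j\psi}\notag\\
&+32p[\bm V]_++4(2p-\zeta)[\bm A]_-
-16\,\partial_if\,(V_i\nabla\cdot\bm A+B_{ij}V_j)\notag\\
&-8\bm A\cdot(\dot\zeta\nabla f-\dot f\nabla\zeta)
+\tfrac23|f\nabla\zeta-\zeta\nabla f|^2 \label{int}
\end{align}
and $\Box=\triangle-\partial_t^2$. Every term of \eqref{int} is already of
order 8, so no retardation has to be taken into account in it.

\subsubsection{The bodies}

Define the vectors
\[
w_A=(m_A,-\epsilon m_A\eta_A,Q_A),\quad k_A=m_A(3,\epsilon\eta_A,0),\quad
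\tilde k_A=m_A(7,\epsilon\eta_A,0)
\]
and $j_A=w_A+\frac12v_A^2k_A+\frac18v_A^4\tilde k_A$. Then
$\ip{w_A}{w_B}=g_{AB}$, and $\zeta$ takes the value $\mu_A$ on $w_A$.
Inserting \eqref{normal} into \eqref{body}, and omitting the label $A$ on
the right, we obtain
\begin{align}\label{bodyexp}
L_A={}&-m\sqrt{1-v^2}+\ip j\psi-4m(1+\tfrac12v^2)\,\vv\cdot\bm V+Q\,\vv\cdot\bm A
+\tfrac12mh_{ij}v^iv^j\notag\\
&+W^{(2)}+W^{(3)}+v^2K-4\ip k\psi\,\vv\cdot\bm V+8m\bm V^2 .
\end{align}
Here, with $\ell=p-\eta q$,
\begin{align}
W^{(2)}={}&Q\zeta f-\tfrac12\mu f^2-\tfrac12m(\ell^2+\eta'q^2),\notag\\
W^{(3)}={}&\tfrac16m(\ell^3+3\eta'\ell q^2-\eta''q^3)
+\tfrac16f^2(3\mu\ell+2\mu\zeta+3\epsilon am\eta'q)\notag\\
&-\tfrac13Qf(2\zeta^2+\lambda f^2),\notag\\
K={}&\tfrac14m\bigl[(3p+\eta q)^2+\eta'q^2-(3+\epsilon a\eta)f^2\bigr].\label{WK}
\end{align}
We also need the gradient $z$ defined by $\dd W^{(2)}=\ip z{\dd\psi}$:
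\begin{equation}\label{z}
z=\bigl(Qf-m\ell,\ \epsilon[aQf+m(\eta\ell-\eta'q)],\ \mu f-Q\zeta\bigr).
\end{equation}

\subsection{Newtonian-like and first post-Newtonian approximation}

The linear field equations follow from \eqref{free} and the first line of
\eqref{bodyexp}:
\begin{align}\label{lin}
\Box\psi&=-4\pi\sum j_A\delta_A,&
\Box\bm V&=-4\pi\sum m_A(1+\tfrac12v_A^2)\vv_A\delta_A,\notag\\
\Box\bm A&=-4\pi\sum Q_A\vv_A\delta_A,&
\triangle\bar h_{ij}&=-16\pi\sum m_Av_A^iv_A^j\delta_A .
\end{align}
The time-symmetric solution is
\[
\psi=\sum_B\bigl[j_Bu_B+\tfrac12\partial_t^2(j_Br_B)
+\tfrac1{24}\partial_t^4(j_Br_B^3)+\dots\bigr],
\]
and similarly for $\bm V$ and $\bm A$. At the body $A$ we have
$\psi=\psi_A+\psi_A'+\dots$ and $\bm V=\bm V_A+\dots$, where
\begin{gather}
\psi_A=\sum_{B\ne A}\frac{w_B}{r_{AB}},\qquad
\bm V_A=\sum_{B\ne A}\frac{m_B\vv_B}{r_{AB}},\notag\\
\psi_A'=\frac12\sum_{B\ne A}\Bigl[\frac{v_B^2k_B}{r_{AB}}
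+w_B\Bigl(\frac{v_B^2-(\bm n_{AB}\cdot\vv_B)^2}{r_{AB}}
-\bm n_{AB}\cdot\dot\vv_B\Bigr)\Bigr].
\end{gather}
From now on $W_A^{(2)}$, $W_A^{(3)}$, $K_A$ and $z_A$ denote the polynomials
\eqref{WK}, \eqref{z} of the body $A$, evaluated at $\psi=\psi_A$.

Let $d_A$ be the time derivative acting only on the variables of the body
$A$. In a two-body term $d_A+d_B$ is a total derivative. The linear theory
therefore contributes for each pair
\begin{equation}\label{pair}
\frac{P_{AB}}{r_{AB}}-\frac12d_Ad_B(P_{AB}r_{AB})
+\frac1{24}d_A^2d_B^2(P_{AB}r_{AB}^3).
\end{equation}
Here $P_{AB}=g_{AB}+P^{(1)}_{AB}+P^{(2)}_{AB}$ is obtained by contracting the
couplings of $A$ in \eqref{bodyexp} with the sources of $B$ in \eqref{lin},
using $h_{ij}=\bar h_{ij}-\delta_{ij}\bar h_{kk}$:
\begin{align}
P^{(1)}_{AB}={}&\tfrac12m_Am_B(3-\theta_{AB})(v_A^2+v_B^2)
+(Q_AQ_B-4m_Am_B)\,\vv_A\cdot\vv_B,\notag\\
P^{(2)}_{AB}={}&m_Am_B\bigl[\tfrac18(7-\theta_{AB})(v_A^4+v_B^4)
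+\tfrac14(1+\theta_{AB})v_A^2v_B^2\notag\\
&\qquad-2(v_A^2+v_B^2)\,\vv_A\cdot\vv_B+2(\vv_A\cdot\vv_B)^2\bigr].
\end{align}
The only nonlinear term of order 6 is $W^{(2)}$. Thus
\begin{align}
L_0={}&\sum_A\tfrac12m_Av_A^2+\sum_{A<B}\frac{g_{AB}}{r_{AB}},\label{L0}\\
L_1={}&\sum_A\bigl(\tfrac18m_Av_A^4+W_A^{(2)}\bigr)
+\sum_{A<B}\Bigl(\frac{P^{(1)}_{AB}}{r_{AB}}-\frac{g_{AB}}2\,d_Ad_Br_{AB}\Bigr).
\label{L1}
\end{align}
For PUFT with $Q_A=\eta_A'=0$ and $\eta_A=\delta$, this is the parametrized
post-Newtonian Lagrangian with $G=1-\delta^2$, $\beta=1$ and
$\gamma=(1+\delta^2)/(1-\delta^2)$. Its equations of motion are the $N$-body
equations of \cite{GS}.

\subsection{The equations of motion of $N$ point-like bodies in the second
post-Newtonian approximation}

The nonlinear part of the action changes the stationary value in two ways.
It must be evaluated on the solution of \eqref{lin}, and the additional
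sources which it generates interact with each other. The next step of this
iteration is of order 10.

The first contribution consists of the second line of \eqref{bodyexp} and
the integral of \eqref{int}. In the former, $W^{(2)}$ produces the correction
$\ip{z_A}{\psi_A'}$. In the latter it suffices to insert
\begin{gather*}
\psi=\sum w_Au_A,\quad \bm V=\sum m_A\vv_Au_A,\quad \bm A=\sum Q_A\vv_Au_A,\\
\bar h_{ij}=4\sum m_Av_A^iv_A^ju_A,\qquad \dot u_A=-\vv_A\cdot\nabla u_A .
\end{gather*}

For the second contribution only sources of order 4 matter, and there are
two. The source $\sum z_A\delta_A$ of $\psi$ gives
$\sum_{A<B}\ip{z_A}{z_B}/r_{AB}$. The stress
$\tau_{ij}=\ip{\partial_i\psi}{\partial_j\psi}$ generates
$h_{ij}=-4\triangle^{-1}\tau_{ij}$ and gives
$-\frac1{4\pi}\int\bar\tau_{ij}\triangle^{-1}\tau_{ij}\,\dd^3x$. Here
$\tau_{ij}=\sum g_{AB}\tau^{AB}_{ij}$ with
$\tau^{AB}_{ij}=\partial_{(i}u_A\partial_{j)}u_B$.

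Only three kinds of integrals occur. With
$h^{AB}_{ij}=\triangle^{-1}\tau^{AB}_{ij}$ they are
\begin{align}
T^{ij}_{AB|C}&=\Int u_C\,\partial_iu_A\,\partial_ju_B,\qquad
H_{AB;CD}=\Int h^{AB}_{ij}\,\bar\tau^{CD}_{ij},\notag\\
F_{AB;CD}&=\Int(u_B\nabla u_A-u_A\nabla u_B)\cdot(u_D\nabla u_C-u_C\nabla u_D).
\end{align}
We abbreviate $T(\bm b,\bm c)=b_ic_jT^{ij}_{AB|C}$ and
\[
T^\pm(\bm b,\bm c)=(\bm b\cdot\bm c)\tr T_{AB|C}
\pm\bigl[T(\bm c,\bm b)-T(\bm b,\bm c)\bigr].
\]
Adding the part of order 8 of \eqref{pair}, we arrive at the main result:
\begin{subequations}\label{L2}
\begin{align}
L_2={}&\sum_A\frac{m_Av_A^6}{16}+\sum_{A<B}\Bigl[\frac{P^{(2)}_{AB}}{r_{AB}}
-\frac12d_Ad_B\bigl(P^{(1)}_{AB}r_{AB}\bigr)
+\frac{g_{AB}}{24}d_A^2d_B^2r_{AB}^3\Bigr]\label{L2a}\\
&+\sum_A\Bigl[\ip{z_A}{\psi_A'}+v_A^2K_A-4\ip{k_A}{\psi_A}\,\vv_A\cdot\bm V_A
+8m_A\bm V_A^2\Bigr]\notag\\
&+\sum_AW_A^{(3)}+\sum_{A<B}\frac{\ip{z_A}{z_B}}{r_{AB}}\label{L2b}\\
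&+\sum_{A,B,C}\Bigl\{2g_{AB}m_C\,T(\vv_A-\vv_C,\vv_B-\vv_C)
+8m_Am_Bm_C\,T^+(\vv_A,\vv_B)\notag\\
&\qquad\quad+Q_AQ_B\bigl[(2m_C-\mu_C)\,T^-(\vv_A,\vv_B)
-4m_C\,T^+(\vv_B,\vv_C)\bigr]\notag\\
&\qquad\quad+2\mu_AQ_BQ_C\bigl[T(\vv_A,\vv_C)-T(\vv_C,\vv_B)\bigr]\Bigr\}\label{L2c}\\
&+\sum_{A,B,C,D}\Bigl(\frac1{24}\,\omega_{AB}\,\omega_{CD}F_{AB;CD}
-g_{AB}\,g_{CD}H_{AB;CD}\Bigr).\label{L2d}
\end{align}
\end{subequations}
The sums in \eqref{L2c} and \eqref{L2d} include repeated labels. The first
term of \eqref{L2c} comes from the first line of \eqref{int}, and the others
follow in the order of \eqref{int}.

The retarded solution of \eqref{lin} also has a time-odd part. The leading
terms of it which exert a force are $-\frac16\partial_t^3\sum w_Br_B^2$ in
$\psi$ and $-\sum Q_B\dot\vv_B$ in $\bm A$. The corresponding term in $\bm V$
vanishes by momentum conservation. These terms give the well-known dipole
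reaction of order $c^{-3}$. With $L=L_0+L_1+L_2$, the equations of motion
through $c^{-4}$ are therefore
\begin{equation}\label{eom}
\frac{\dd}{\dd t}\frac{\partial L}{\partial\vv_A}-\frac{\partial L}{\partial\bm x_A}
-\frac{\dd^2}{\dd t^2}\frac{\partial L_2}{\partial\dot\vv_A}
=\frac13\sum_B(\theta_{AB}m_Am_B+2Q_AQ_B)\,\ddot\vv_B .
\end{equation}
As usual, derivatives of velocities in the correction terms are eliminated
by the equations of lower order.

The dielectric function need not be exponential. Let $\e^{2a\sigma}$ in
\eqref{action} be replaced by $\exp(2a\sigma+b\sigma^2+\dots)$. In
\eqref{normal} we then add $-\frac16\epsilon bqf^2$ to $\sigma$ and
$-\frac13bq^2f$ to $\Phi$, and $\G$ acquires the term
$-\frac b3(f\dd q-q\,\dd f)^2$. The only change in $L$ is the addition of
\begin{equation}
\frac b6\sum_A\bigl[qf(\epsilon m_A\eta_Af+2Q_Aq)\bigr]_{\psi_A}
+\frac b6\sum_{A,B,C,D}m_A\eta_AQ_B\,m_C\eta_CQ_D\,F_{AB;CD}.
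\end{equation}

\subsection{Evaluation of the integrals}\label{integrals}

In this section $1,2,3,4$ denote distinct bodies. Integrals whose labels are
all equal vanish. $F$ is antisymmetric and $H$ is symmetric within each pair
of labels, and both are symmetric under exchange of the pairs.

For four distinct points $F$ and $H$ can be reduced to the integral evaluated
in \cite{HSB}, see \eqref{rel} below. We give a short direct derivation,
which also supplies the cases with repeated labels.

\subsubsection{The integral $T$}

Fock's identity $\triangle\ln(r_1+r_2+r_{12})=u_1u_2$ \cite{Fock} gives
$T^{ij}_{12|3}=-\partial^2\ln s/\partial x_1^i\partial x_2^j$ with
$s=r_{12}+r_{13}+r_{23}$. Explicitly,
\begin{equation}\label{T}
T^{ij}_{12|3}=\frac{\delta^{ij}-n_{12}^in_{12}^j}{r_{12}\,s}
+\frac{(n_{12}^i+n_{13}^i)(n_{21}^j+n_{23}^j)}{s^2}.
\end{equation}
For repeated labels we use
$\triangle[(\delta^{ij}-n^in^j)/r^2]=4n^in^j/r^4$ and
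$\triangle(n^i/r)=-2n^i/r^3$, and obtain
\begin{equation}\label{Tc}
T^{ij}_{11|2}=\frac{n_{12}^in_{12}^j-\delta^{ij}}{4r_{12}^2},\qquad
T^{ij}_{12|1}=T^{ij}_{12|2}=\frac{\delta^{ij}-2n_{12}^in_{12}^j}{2r_{12}^2}.
\end{equation}

\subsubsection{The integral $F$}

We have $F_{AB;CD}=Y_{AD|BC}-Y_{AC|BD}$, where
\[
Y_{AB|CD}=\Int\nabla(u_Au_B)\cdot\nabla(u_Cu_D).
\]
Put $t_1=1/(r_{12}r_{13}r_{14})$, and define $t_2,t_3,t_4$ analogously. We
show that
\begin{equation}\label{Y}
Y_{12|34}=\frac{r_{12}r_{34}}S\,(t_1+t_2+t_3+t_4),\qquad
S=r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23}.
\end{equation}
Regard $\bm x_4=\bm x$ as the variable. By partial integration, $Y_{12|34}$
is the decaying solution of $\triangle Y=u_3\triangle(u_1u_2)$. Write
$l_1=r_{23}$, $l_2=r_{13}$, $l_3=r_{12}$ and
\[
S=\sum_{A=1}^3l_Ar_A,\qquad\Pi=\frac{l_1l_2l_3}{r_1r_2r_3},\qquad
\Xi=\Pi+\sum_{A=1}^3\frac{l_A}{r_A}.
\]
The right-hand side of \eqref{Y} equals $r_3\Xi/(l_1l_2S)$. The law of
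cosines gives
\[
2\nabla\ln r_3\cdot\nabla S=\Xi+\frac S{r_3^2}\Bigl(1-\frac{l_1l_2}{r_1r_2}\Bigr)
\]
and its cyclic permutations. Hence $|\nabla S|^2=S(\Xi-2\Pi)$. Together with
$\triangle S=2(\Xi-\Pi)$ this yields $\triangle S^{-1}=-2\Pi/S^2$.

The function $r_3\Xi$ consists of three monomials of degree 0 in the $r_A$
and of the monomial $r_3\Pi$ of degree $-2$. The terms with $S^{-2}$ in
$\triangle(r_3\Xi/S)$ therefore cancel. With
$\Gamma=(r_1^2+r_2^2-l_3^2)/(r_1r_2)^2$ the remaining terms are
\begin{multline*}
\frac{l_1l_2}{r_1r_2r_3S}\Bigl[(u_1^2+u_2^2)(S-2l_3r_3)
+l_3r_3(u_1^2+u_2^2+\Gamma)-l_3^2u_1^2u_2^2(S-l_3r_3)\Bigr]\\
=\frac{l_1l_2\,\Gamma}{r_1r_2r_3}=l_1l_2\,u_3\triangle(u_1u_2)
\end{multline*}
away from the three centres. Moreover, $r_3\Xi/(l_1l_2S)$ decays at infinity,
is bounded near $\bm x_3$, and has the singular parts $u_1/(l_2l_3)$ and
$u_2/(l_1l_3)$. These reproduce the delta functions in
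$u_3\triangle(u_1u_2)$, and \eqref{Y} follows.

In the form $-\frac1{4\pi}\int u_1u_2\triangle(u_3u_4)\,\dd^3x$ the integral
is continuous as $\bm x_2\to\bm x_1$. After relabelling we get
$Y_{11|23}=r_{23}/(r_{12}r_{13})^2$. The identity
$\int\triangle(u_1^2u_2u_3)\,\dd^3x=0$ reads
$Y_{11|23}+2Y_{12|13}=(r_{12}^{-2}+r_{13}^{-2})/r_{23}$, whence
\[
Y_{12|13}=\frac{r_{12}^2+r_{13}^2-r_{23}^2}{2r_{12}^2r_{13}^2r_{23}} .
\]
In the same way $Y_{11|22}+2Y_{12|12}=0$. Here $Y_{11|22}$ is proportional to
$\int u_1^4u_2^2\,\dd^3x$. This integral vanishes in dimensional
regularization, since Riesz's formula for it has a finite numerator and a
pole of a gamma function in the denominator. Altogether
\begin{gather}\label{F}
F_{12;34}=\frac{r_{14}r_{23}-r_{13}r_{24}}S\,(t_1+t_2+t_3+t_4),\notag\\
F_{12;13}=\frac{r_{12}^2+r_{13}^2-3r_{23}^2}{2r_{12}^2r_{13}^2r_{23}},\qquad
F_{12;12}=0 .
\end{gather}

\subsubsection{The integral $H$}

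The idea is to bring $h^{12}_{ij}$ to Weyl's axially symmetric form. Take
cylindrical coordinates $(\rho,\varphi,z)$ about the line through $\bm x_1$
and $\bm x_2$, with $\bm e_z=\bm n_{12}$. Put $s_3=r_1+r_2+l_3$ and
$\nu=(r_2-r_1)/l_3$. The tensor $-h^{12}_{ij}(\bm x)$ is the symmetric part
of \eqref{T} with $\bm x$ as the third point. Its nonzero orthonormal
components are
\begin{gather*}
h_{\varphi\varphi}=-\frac1{l_3s_3},\qquad
h_{\rho\rho}=-\frac1{l_3s_3}-\frac{\rho^2}{r_1r_2s_3^2},\\
h_{\rho z}=-\frac{\rho\nu}{2r_1r_2s_3},\qquad h_{zz}=\frac{1-\nu^2}{4r_1r_2}.
\end{gather*}
We have $4\rho^2=s_3(s_3-2l_3)(1-\nu^2)$ and
\begin{align*}
r_1r_2\nabla s_3&=(s_3-l_3)\rho\,\bm e_\rho+\tfrac12\nu s_3(s_3-2l_3)\,\bm e_z,\\
r_1r_2\nabla\nu&=-\rho\nu\,\bm e_\rho+\tfrac12(s_3-l_3)(1-\nu^2)\,\bm e_z .
\end{align*}
Comparison of the four components now shows that
\begin{equation}\label{weyl}
h^{12}_{ij}=2\partial_{(i}\xi_{j)}
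-\frac{\rho^2(\delta_{ij}-e_\varphi^ie_\varphi^j)}{l_3r_1r_2s_3},\qquad
\bm\xi=\frac{\nu\,\bm e_z}{4l_3}-\frac{\rho\,\bm e_\rho}{2l_3s_3}.
\end{equation}
The field $\bm\xi$ is bounded and Lipschitz continuous, and
$\partial_j\bar\tau^{34}_{ij}=-2\pi(\delta_3\partial_iu_4+\delta_4\partial_iu_3)$.
Hence
\begin{equation}\label{Hred}
H_{12;34}=-\frac{[\bm\xi(\bm x_4)-\bm\xi(\bm x_3)]\cdot\bm n_{43}}{r_{34}^2}
+\frac1{l_3}\Int\frac{\partial_\varphi u_3\,\partial_\varphi u_4}{r_1r_2s_3}.
\end{equation}

To evaluate the last integral, put $\bm y_A=\bm x-\bm x_A$ and
$s_4=l_1+l_2+l_3$, and define $s_1,s_2$ cyclically from $s_3$. We use the
angle introduced in \cite{HSB}:
\begin{gather}
\Theta=\arctan\frac\Omega\Sigma,\qquad
\Omega=(\bm y_1\times\bm y_2)\cdot\bm y_3,\notag\\
2\Sigma=l_1l_2l_3+\sum_{A=1}^3l_Ar_A^2+s_4(S+r_1r_2+r_1r_3+r_2r_3).
\end{gather}
The Cayley--Menger formula for the volume can be written as
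$2(\Sigma^2+\Omega^2)=Ss_1s_2s_3s_4$; this is Eq.~(15) of \cite{HSB}. The
operator $\bm y_3\cdot\nabla$ leaves $\Omega$ and $r_3$ unchanged. It maps
$r_1$ to $(r_1^2+r_3^2-l_2^2)/(2r_1)$, and $r_2$ to the same expression with
$1\leftrightarrow2$. It follows that
\[
\Sigma-\bm y_3\cdot\nabla\Sigma
=\frac{s_1s_2s_4}4\Bigl(\frac{l_2-r_3}{r_1}+\frac{l_1-r_3}{r_2}\Bigr)
=\frac{s_1s_2s_4(S-r_3s_3)}{4r_1r_2}.
\]
This determines $\bm y_3\cdot\nabla\Theta$, and by cyclic symmetry the whole
gradient:
\begin{equation}\label{grad}
\nabla\Theta=\sum_{\rm cyc}\frac{\bm y_1\times\bm y_2}{2r_1r_2}
\Bigl(\frac1{s_3}-\frac{r_3}S\Bigr).
\end{equation}
The operator $\mathcal R=(\bm y_1\times\bm y_2)\cdot\nabla=\pm l_3\partial_\varphi$
annihilates $r_1$ and $r_2$, and $\mathcal Rr_3=\Omega/r_3$. From
\eqref{grad} we therefore get
\[
\triangle\Theta=-\frac\Omega{r_1r_2r_3S},\qquad
\triangle\frac\Theta{r_3}=-\frac\Omega{r_1r_2r_3^3s_3}
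=\frac{\mathcal Ru_3}{r_1r_2s_3}.
\]
Since $\Theta/r_3$ is bounded and decays at infinity, neither delta functions
nor surface terms arise. As $\mathcal R$ commutes with $\triangle$, the last
term of \eqref{Hred} equals $l_3^{-3}\mathcal R(\Theta/r_3)$ at
$\bm x=\bm x_4$. Thus
\begin{equation}\label{H}
H_{12;34}=-\frac{[\bm\xi(\bm x_4)-\bm\xi(\bm x_3)]\cdot\bm n_{43}}{r_{34}^2}
+\frac{r_{34}^2\,(\bm y_1\times\bm y_2)\cdot\nabla\Theta-\Omega\,\Theta}
{r_{12}^3r_{34}^3}\bigg|_{\bm x=\bm x_4},
\end{equation}
with $\bm\xi$ and $\nabla\Theta$ given by \eqref{weyl} and \eqref{grad}.

Equation \eqref{Hred} remains valid when one or both points of the second
pair belong to the first pair. The integral in it then vanishes, because
$\partial_\varphi u_1=\partial_\varphi u_2=0$. After relabelling,
\begin{gather}\label{H3}
H_{12;13}=\frac{(r_{12}+r_{13}-r_{23})(r_{23}^2-r_{12}^2-r_{13}^2+r_{12}r_{13})}
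{4r_{12}^3r_{13}^3},\qquad
H_{12;12}=-\frac1{2r_{12}^3}.
\end{gather}
Finally, \eqref{Tc} gives
$h^{11}_{ij}=\frac18(\partial_i\partial_j\ln r_1+u_1^2\delta_{ij})$. The same
partial integration as before yields
\[
H_{11;23}=\frac{(r_{12}^2-r_{13}^2)^2-r_{23}^2(r_{12}^2+r_{13}^2)}
{32r_{12}^2r_{13}^2r_{23}^3}-\frac{Y_{12|13}}{16},
\]
and reduces $H_{11;22}$ to a multiple of $\int u_1^2u_2^4\,\dd^3x=0$. Also
$\bar h^{11}_{ij}\partial_iu_1=-\frac1{12}\partial_ju_1^3$. The remaining
cases are therefore
\begin{equation}\label{H2}
H_{11;23}=-\frac{|\bm n_{12}\times\bm n_{13}|^2}{8r_{23}^3},\qquad
H_{11;12}=-\frac1{12r_{12}^3},\qquad H_{11;22}=0 .
\end{equation}
This completes the evaluation of \eqref{L2}.

\subsection{Comparison with known special cases}

\subsubsection{Two bodies}

For $N=2$ and $r=r_{12}$, the line \eqref{L2d} reduces to
$[2g_{12}^2+\frac13g_{12}(g_{11}+g_{22})]/r^3$. In the Einstein theory the
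lines \eqref{L2b}--\eqref{L2d} give, up to a total derivative,
\[
\frac{m_1m_2^2}{r^2}\Bigl[\frac74v_1^2+2v_2^2-\frac72\vv_1\cdot\vv_2
+\frac12(\bm n_{12}\cdot\vv_1)^2\Bigr]
+\frac{m_1m_2^3+3m_1^2m_2^2}{2r^3}+(1\leftrightarrow2),
\]
as in \cite{GR}. For neutral bodies with $\epsilon=1$, we linearize the term
bilinear in the accelerations about their Newtonian values. This adds
$(2m_1m_2-\frac14g_{12})g_{12}^2/(m_1m_2r^3)$ to the static terms, which then
agree with Eq.~(B.1c) of \cite{JBBB}. For charged bodies $L_1$ agrees with
Eq.~(5.9) of \cite{Gupta}, where $a$ has the opposite sign. We have not
compared the 2PN terms of that paper, which uses a different gauge fixing.

\subsubsection{Two charges near a mass}

Let $a=0$ and let all masses be constant. Two test charges $Q_2,Q_3$ rest at
the harmonic radii $R_2,R_3$ from a neutral mass $m$. Let $r$ be their
coordinate distance and $\vartheta$ the angle between them. The exact
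solution of Copson and Linet \cite{CL} gives their interaction Lagrangian as
\begin{equation}\label{CL}
-\frac{Q_2Q_3}{(R_2+m)(R_3+m)}
\Bigl[\frac{R_2R_3-m^2\cos\vartheta}{\sqrt{r^2-m^2\sin^2\vartheta}}+m\Bigr].
\end{equation}
In \eqref{L2} the terms with $H$, $F$, $W^{(3)}$ and $\ip{z_A}{z_B}$
contribute, in this order, the following coefficient of $m^2Q_2Q_3$:
\[
-\frac{\sin^2\vartheta}{2r^3}+\frac{R_2^2+R_3^2-3r^2}{6rR_2^2R_3^2}
-\frac{2(R_2^2+R_3^2)}{3rR_2^2R_3^2}
+\Bigl(\frac{R_2+R_3}{R_2^2R_3^2}-\frac1{rR_2R_3}\Bigr).
\]
This is exactly the coefficient in the expansion of \eqref{CL}. The term with
$F$ is needed for the agreement.

\subsubsection{$N$ extremal bodies}

Take $\epsilon=1$, $M_A=m_A\e^{-a\sigma}$ and $Q_A=\sqrt\lambda\,m_A$. Then
$g_{AB}$, $\omega_{AB}$, $z_A$, $W_A^{(2)}$ and $W_A^{(3)}$ vanish, so there
are no static forces. The terms cubic in the masses combine into
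\[
(1-a^2)(3-a^2)\sum_{A,B,C}m_Am_Bm_C
\Bigl[\tfrac12|\vv_A-\vv_B|^2\tr T_{AB|C}+T(\vv_B,\vv_A)-T(\vv_A,\vv_B)\Bigr].
\]
This agrees with Shiraishi's result \cite{Shi} that the many-body forces of
order $v^2$ disappear for $a^2=1$ and $a^2=3$.

\subsubsection{Four distinct centres}

Reference \cite{HSB} evaluates
$I_{12;34}=\int\partial_iu_3\,\partial_ju_4\,
\triangle^{-1}(\partial_iu_1\partial_ju_2)\,\dd^3x$. Its antisymmetric and
symmetric parts are related to our integrals by
\begin{align}\label{rel}
\frac{I_{12;34}-I_{12;43}}\pi&=
\frac{r_{13}^{-1}+r_{24}^{-1}-r_{14}^{-1}-r_{23}^{-1}}{r_{12}r_{34}}-F_{12;34},\notag\\
\frac{I_{12;34}+I_{12;43}}\pi&=8H_{12;34}+t_3+t_4-Y_{12|34}
-\frac2{r_{12}}\tr(T_{34|1}+T_{34|2}).
\end{align}
For a rectangle with $r_{12}=r_{34}=3$ and $r_{14}=r_{23}=4$, our formulas
give $F_{12;34}=-3/250$ and $H_{12;34}=-1/270$. Then \eqref{rel} yields
$I_{12;34}=-\pi/27$, which is also the value of Eq.~(12) of \cite{HSB}.

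\section{Conclusion}

We have obtained the equations of motion \eqref{eom} of any number of
non-rotating point-like bodies through the order $c^{-4}$. With the values
\eqref{puft} they extend the equations of \cite{GS} by one post-Newtonian
order. They also remove the restrictions to neutral bodies and to a small
universal scalaric coupling. With $\epsilon=1$ they extend the 2PN dynamics
of charged or scalarized binaries to $N$ bodies.

Each body enters through the five numbers $m_A,Q_A,\eta_A,\eta_A',\eta_A''$.
The Lagrangian is algebraic in the positions, apart from one arctangent for
each set of four bodies. The curvature of the potential space produces the
interaction $\frac1{24}\sum\omega_{AB}\omega_{CD}F_{AB;CD}$, which requires
at least three bodies and unequal ratios $Q_A:\mu_A$. Spins, tidal effects
and the radiation reaction of order $c^{-5}$ are not covered by this
treatment.

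\begin{thebibliography}{99}
\bibitem{Will} C. M. Will, \emph{Living Rev. Relativity} \textbf{17} (2014) 4.
\bibitem{Schmutzer} E. Schmutzer, \emph{Fortschr. Phys.} \textbf{43} (1995) 613.
\bibitem{GS} A. Gorbatsievich and E. Schmutzer, \emph{Field equations and
equations of motion in post-Newtonian approximation of the Projective Unified
Field Theory}, arXiv preprint (March 2012).
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, \emph{Class. Quantum Grav.}
\textbf{9} (1992) 2093; \emph{Phys. Rev. D} \textbf{53} (1996) 5541.
\bibitem{MW} S. Mirshekari and C. M. Will, arXiv:1301.4680; L. Bernard,
arXiv:1802.10201.
\bibitem{JBBB} F.-L. Juli\'e, V. Baibhav, E. Berti and A. Buonanno,
arXiv:2212.13802.
\bibitem{Julie} F.-L. Juli\'e, \emph{JCAP} \textbf{01} (2018) 026; M. Khalil,
N. Sennett, J. Steinhoff, J. Vines and A. Buonanno, \emph{Phys. Rev. D}
\textbf{98} (2018) 104010.
\bibitem{Gupta} P. K. Gupta, arXiv:2609.07413.
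\bibitem{Sch} G. Sch\"afer, \emph{Phys. Lett. A} \textbf{123} (1987) 336.
\bibitem{HSB} F. M. Heinze, G. Sch\"afer and B. Br\"ugmann, arXiv:2609.17510,
completing \emph{Phys. Rev. D} \textbf{113} (2026) 104066.
\bibitem{HYN} H. Huang, J. Yang and W.-T. Ni, arXiv:2612.16234.
\bibitem{KS} B. Kol and M. Smolkin, \emph{Class. Quantum Grav.} \textbf{25}
(2008) 145011; B. Kol, M. Levi and M. Smolkin, \emph{ibid.} \textbf{28} (2011)
145021.
\bibitem{DS} T. Damour and G. Sch\"afer, \emph{Gen. Rel. Grav.} \textbf{17}
(1985) 879.
\bibitem{DJS} T. Damour, P. Jaranowski and G. Sch\"afer, \emph{Phys. Lett. B}
\textbf{513} (2001) 147.
\bibitem{NK} G. Neugebauer and D. Kramer, \emph{Ann. Phys. (Leipzig)}
\textbf{24} (1969) 62; P. Breitenlohner, D. Maison and G. Gibbons,
\emph{Commun. Math. Phys.} \textbf{120} (1988) 295.
\bibitem{Fock} V. Fock, \emph{The Theory of Space, Time and Gravitation}
(Pergamon, London, 1959).
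\bibitem{GR} J. B. Gilmore and A. Ross, \emph{Phys. Rev. D} \textbf{78} (2008)
124021.
\bibitem{CL} E. T. Copson, \emph{Proc. R. Soc. A} \textbf{118} (1928) 184;
B. Linet, \emph{J. Phys. A} \textbf{9} (1976) 1081.
\bibitem{Shi} K. Shiraishi, \emph{Nucl. Phys. B} \textbf{402} (1993) 399.
\end{thebibliography}
\end{document}
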